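\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\def\ra{\rightarrow}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\Gm{{\mathbb G}_m}
\def\cX{{\mathcal X}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\codim{\mathrm{codim}}
\def\Spec{\mathrm{Spec}}

\title[Specialization via sources and sinks]{Specialization of birational types via sources and sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note draws on two earlier developments. W{\l}odarczyk \cite{W00} showed that birational varieties can be placed at the two ends of a $\Gm$-action, and Kontsevich and Tschinkel \cite{KT} proved that birational types specialize in smooth families. We use the first idea to give a short proof of the second result:

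\begin{theo}[Kontsevich--Tschinkel]
\label{theo:main}
Let $B$ be a smooth connected curve over a field $k$ of characteristic zero. Suppose that
$$
\pi:\cX\ra B\quad\text{and}\quad \pi':\cX'\ra B
$$
are smooth and proper, with generic fibers birational over $k(B)$. Then $\cX_b$ and $\cX'_b$ are birational over the residue field $\kappa_b$, for each closed point $b\in B$.

In particular, rationality passes from the generic fiber of $\pi$ to all of its fibers.
\end{theo}

Rationality in families of threefolds had been treated in \cite{Tim}, \cite{dFF}, and stable rationality in all dimensions by Nicaise and Shinder \cite{NS}. The proof in \cite{KT} attaches to a model an alternating sum over the strata of its special fiber. It then shows that the sum depends only on the function field, by invoking the Weak Factorization Theorem \cite{AKMW}, \cite{W03} and examining each type of blowup. The later proof of Nicaise and Ottem \cite{NO} also relies on weak factorization. For the motivic volume of \cite{NS}, there is an alternative construction through the model theory of valued fields \cite{HK}.

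Our argument uses neither weak factorization nor motivic integration, and there is no independence of choices to verify. We embed $\cX$ and $\cX'$ in a single family $M\ra B$ with a $\Gm$-action, whose fiber $M_b$ has simple normal crossings (snc). Each stratum $S$ of $M_b$ has a source $S^+$ and a sink $S^-$, where its general orbits begin and end. A local count gives two equalities of {\em algebraic cycles},
$$
\cX_b=\sum_S(-1)^{\codim(S)-1}S^+,\qquad
\cX'_b=\sum_S(-1)^{\codim(S)-1}S^-.
$$
After multiplication by suitable affine spaces, $S^+$ and $S^-$ are both birational to the space of orbits of $S$, and the theorem follows.

The only deep input is equivariant resolution of singularities. Resolution and the construction of a cobordism such as $M$ are also the preliminary steps in the proofs of weak factorization. The main part of those proofs, which turns the singular quotients of a cobordism into a chain of smooth blowups, is not needed here.

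The alternating sum is borrowed from \cite{NS} and \cite{KT}. Equivariant resolution was combined with the Bia{\l}ynicki-Birula decomposition to compute motivic nearby fibers in the appendix to \cite{BBS}. The two equalities above are analogous to the compatibility of nearby cycles with hyperbolic localization \cite{Ric}, \cite{Pham}. None of these results is used below.

In what follows, a {\em variety} is an integral separated scheme of finite type over a field of characteristic zero, and points need not be closed. Section~\ref{sect:source} proves the facts we need about $\Gm$-actions. In Section~\ref{sect:cob} we construct $M$, and in Section~\ref{sect:spec} we count strata and deduce Theorem~\ref{theo:main}.

\section{Sources and sinks}
\label{sect:source}

The material in this section is classical and goes back to Bia{\l}ynicki-Birula \cite{BB}. We include proofs, valid over nonclosed fields.

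A {\em $\Gm$-variety} is a variety with a $\Gm$-action which is covered by invariant affine open subsets, called {\em charts}. The action on a chart $\Spec(A)$ amounts to a grading $A=\oplus_{w\in\bZ}A_w$ by {\em weights}. Invariant closed subvarieties of $\Gm$-varieties, and blowups along invariant ideals, are again $\Gm$-varieties.

Let $S$ be a smooth $\Gm$-variety over $k$. A point $z$, given in a chart by a prime $\fp\subset A$, is {\em fixed} if $\fp\supseteq A_w$ for all $w\neq 0$. In that case, inverting $A_0\setminus\fp$ gives a graded domain $R$ with homogeneous maximal ideal $\fm=\fp R$, whose residue field $\kappa_z$ has weight $0$. Choose homogeneous elements $x_1,\ldots,x_r\in\fm$ forming a basis of the cotangent space $\fm/\fm^2$. Their weights $w_1,\ldots,w_r$ are the {\em weights at $z$}. We have
$$
\bigoplus_{a\ge 0}\fm^a/\fm^{a+1}=\kappa_z[x_1,\ldots,x_r],\qquad \bigcap_{a\ge 0}\fm^a=0.
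$$
Thus a nonzero $f\in A_w$ has a nonzero initial form, and every monomial $x_1^{a_1}\cdots x_r^{a_r}$ occurring in this form satisfies
\begin{equation}
\label{eqn:weight}
w=a_1w_1+\cdots+a_rw_r.
\end{equation}

\begin{defi}
A {\em source} of $S$ is the closure of a fixed point at which all weights are positive. A {\em sink} is the closure of a fixed point at which all weights are negative.
\end{defi}

Inverting the action exchanges sources and sinks. For the trivial action, $S$ is its own source and sink.

\begin{lemm}
\label{lemm:source}
Let $S$ be a smooth $\Gm$-variety over $k$.
\begin{enumerate}
\item Every fixed point without negative weights lies on a source.
\item There is at most one source. If $S$ is proper, it has exactly one source $S^+$ and exactly one sink $S^-$.
\item If $S$ is proper and the action is nontrivial, then $S^\pm$ have codimensions $r^\pm\ge 1$ in $S$, and
$$
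S^+\times\bA^{r^+-1}\quad\text{and}\quad S^-\times\bA^{r^--1}
$$
are birational over $k$.
\end{enumerate}
\end{lemm}

\begin{proof}
For a nonzero function $f$ on a chart $\Spec(A)$, let $v(f)$ be the lowest weight occurring in $f$. This defines a valuation of $k(S)$. It does not depend on the chart, since the intersection of two charts is a chart. It has a center on $\Spec(A)$ if and only if $A$ has no negative weights. The center is then the prime $A_{>0}$, whose closure is a source.

Let $\fp\subset A$ be a fixed point with all $w_i\ge 0$. By \eqref{eqn:weight}, $A$ has no negative weights. Since $\fp\supseteq A_{>0}$, we obtain (1). If all $w_i>0$, then \eqref{eqn:weight} also gives $\fp\cap A_0=0$, so that $\fp=A_{>0}$. Hence the generic points of sources are exactly the centers of $v$, and (2) follows from the valuative criteria.

For (3), let $z$ be the generic point of $S^+$, so that $r=r^+$. By the above, $R$ has no negative weights and
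$$
R_0=\mathrm{Frac}(A_0)=k(S^+),\qquad \fm=R_{>0}.
$$
By induction on the weight, $x_1,\ldots,x_r$ generate $R$ over $R_0$. They are algebraically independent because $\fm$ has height $r$, and $r\ge 1$ because the action is nontrivial. An invariant rational function has a homogeneous ideal of denominators, so it is a ratio of two elements of $R$ of the same weight. The field $k(S)^{\Gm}$ is therefore generated over $R_0$ by the Laurent monomials of weight $0$ in the $x_i$. These form a lattice of rank $r-1$, whence
$$
k(S)^{\Gm}\simeq k(S^+\times\bA^{r^+-1}).
$$
The inverse action has the same invariants, which proves (3).
\end{proof}

\section{Cobordisms}
\label{sect:cob}

We use Hironaka's theorem in the following standard form.

\begin{theo}[Equivariant resolution]
\label{theo:res}
Let $V$ be a $\Gm$-variety and $Z\subset V$ an invariant effective Cartier divisor. There is a composition $M\ra V$ of blowups with invariant centers such that $M$ is smooth and the preimage of $Z$ has snc support. It is an isomorphism over every open set on which both $V$ and $Z$ are smooth.
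\end{theo}

This is functorial resolution of $V$, followed by functorial principalization of the ideal of $Z$ \cite[Theorems 3.36 and 3.35]{Kol}. Both commute with smooth morphisms, and hence are equivariant \cite[3.9.1]{Kol}. The last assertion holds for the same reason: a smooth pair $(V,Z)$ is locally a smooth pullback of $(\bA^1,0)$, and blowups of $\bA^1$ are isomorphisms.

The next statement is a version over $B$ of the birational cobordism in \cite[Proposition 2]{W00}. We obtain it from an explicit blowup, a variant of the construction attributed there to Abramovich.

\begin{prop}
\label{prop:cob}
In the setting of Theorem~\ref{theo:main}, assume that $\cX$ and $\cX'$ are varieties, and fix $b$. There is a smooth $\Gm$-variety $M$, with a proper invariant morphism $M\ra B$, such that
\begin{enumerate}
\item the fiber $M_b$ has snc support;
\item $M$ contains, as invariant open subschemes over $B$, the total spaces of line bundles $L\ra\cX$ and $L'\ra\cX'$, where $\Gm$ acts trivially on the bases and the fiber coordinates have weights $1$ and $-1$, respectively.
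\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1.}
Apply Chow's lemma to the closure of the graph of the birational map in $\cX\times_B\cX'$. We obtain a closed subvariety $W\subset\bP^N\times B$ with birational $B$-morphisms to $\cX$ and $\cX'$. Identify the three function fields, and write the map $W\ra\bP^N$ as $(1:f_1:\cdots:f_N)$. Since $W\ra\cX\times\bP^N$ is a closed embedding, $W$ is the blowup of $\cX$ along the fractional ideal $(1,f_1,\ldots,f_N)$. The same holds for $\cX'$.

\smallskip
{\em Step 2.}
Choose an effective divisor on $\cX$ whose local equations $h$ make all $hf_i$ regular. Let $s$ be a coordinate of weight $1$ on $\bA^1$, and let $P$ be the blowup of $\cX\times\bA^1$ along the invariant fractional ideal
$$
(h,\ s,\ s^2f_1,\ \ldots,\ s^2f_N).
$$
Over $s\neq 0$ this ideal is $(1,f_1,\ldots,f_N)$, so there $P$ equals $W\times\Gm$. The open subset of $P$ on which $h$ generates the ideal is, locally over $\cX$, the spectrum of
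$$
\cO_{\cX}[s,\ s/h,\ s^2f_1/h,\ \ldots,\ s^2f_N/h]=\cO_{\cX}[s/h],
$$
because $s=h\cdot(s/h)$ and $s^2f_i/h=hf_i\cdot(s/h)^2$. This subset is the required line bundle $L$.

\smallskip
{\em Step 3.}
Construct $P'\supset L'$ in the same way from $\cX'$, with $s^{-1}$ in place of $s$, and glue $P$ to $P'$ along $W\times\Gm$. The resulting scheme $V$ maps to $B\times\bP^1$, and its restrictions over the two standard affine lines are $P$ and $P'$. Properness is local on the target, so $V$ is a $\Gm$-variety, proper over $B\times\bP^1$ and hence over $B$. Now apply Theorem~\ref{theo:res} with $Z=V_b$. This leaves $L$ and $L'$ unchanged, as they are smooth over $B$.
\end{proof}

We identify $\cX$ and $\cX'$ with the zero sections of $L$ and $L'$. They are proper over $B$, hence closed in $M$. The only weight at the generic point of $\cX$ is $1$, so $\cX$ is the unique source of $M$. Likewise, $\cX'$ is its unique sink.

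\section{Specialization}
\label{sect:spec}

Let $M$ be as in Proposition~\ref{prop:cob}, and write
$$
M_b=\sum_i d_iD_i,\qquad d_i\ge 1,
$$
with distinct prime divisors $D_i$. A {\em stratum} is a connected component of $\cap_{i\in J}D_i$, for a nonempty set of indices $J$. Its codimension in $M$ is $\#J$. Since $\Gm$ is connected, every stratum $S$ is invariant. Thus $S$ is a smooth proper $\Gm$-variety over $\kappa_b$, and has a source $S^+$ and a sink $S^-$.

\begin{theo}
\label{theo:cycle}
In the free abelian group on the closed subvarieties of $M_b$,
$$
\cX_b=\sum_S(-1)^{\codim(S)-1}S^+,\qquad
\cX'_b=\sum_S(-1)^{\codim(S)-1}S^-.
$$
Here $S$ runs over all strata, and each fiber stands for the sum of its components.
\end{theo}

\begin{proof}
By symmetry, it suffices to prove the first equality. We compare the coefficients of the closure of a point $z\in M_b$. Both vanish unless $z$ is fixed, so assume that it is.

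Let $D_1,\ldots,D_m$, with $m\ge 1$, be the components through $z$. Their ideals in a chart are homogeneous. We may therefore choose the homogeneous parameters $x_1,\ldots,x_r$ of $M$ at $z$ so that $x_i$ is a local equation of $D_i$ for $i\le m$. After shrinking $B$, let $t\in\cO(B)$ be a uniformizer at $b$. It has weight $0$, and at $z$ it is a unit times $x_1^{d_1}\cdots x_m^{d_m}$. By \eqref{eqn:weight},
\begin{equation}
\label{eqn:balance}
d_1w_1+\cdots+d_mw_m=0.
\end{equation}
In particular, the set
$$
J_0:=\{\,i\in\{1,\ldots,r\}\mid w_i\le 0\,\}
$$
meets $\{1,\ldots,m\}$.

The strata through $z$ correspond to the nonempty subsets $J$ of $\{1,\ldots,m\}$. The weights at $z$ on such a stratum $S$ are the $w_i$ with $i\notin J$. Hence $z$ is the generic point of $S^+$ exactly when $J\supseteq J_0$, and the coefficient on the right side is
\begin{equation}
\label{eqn:count}
\sum_{J_0\subseteq J\subseteq\{1,\ldots,m\}}(-1)^{\#J-1}=
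\begin{cases}
(-1)^{m-1}&\text{if } J_0=\{1,\ldots,m\},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Suppose that $J_0=\{1,\ldots,m\}$. Then \eqref{eqn:balance} forces $w_1=\cdots=w_m=0$, and the other weights are positive. By Lemma~\ref{lemm:source}(1), $z$ lies on the source $\cX$ of $M$. So both coefficients vanish when $z\notin\cX_b$.

If $z\in\cX_b$, we compute in $L$. Here $m=1$, since $L$ is smooth over $B$. The weights are $0$ along $\cX$ and $1$ in the fiber direction, so $1\in J_0$ and $\#J_0=\dim\cO_{\cX,z}$. Thus \eqref{eqn:count} equals $1$ if $z$ is a generic point of $\cX_b$, and $0$ otherwise.
\end{proof}

It remains to pass from cycles to birational types.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The connected components of $\cX$ and $\cX'$ are varieties dominating $B$, and the birational map of generic fibers matches them in pairs. We may thus assume that $\cX$ and $\cX'$ are varieties, of relative dimension $n$ over $B$. Their fibers need not be connected.

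Subtract the two equalities of Theorem~\ref{theo:cycle}. The strata with trivial action drop out, and
\begin{equation}
\label{eqn:diff}
\cX_b-\cX'_b=\sum_S(-1)^{\codim(S)-1}(S^+-S^-),
\end{equation}
where $S$ now runs over the strata with nontrivial action. For these,
$$
\dim(S^\pm)\le\dim(S)-1\le n.
$$
To a subvariety $Y\subset M_b$ of dimension at most $n$, assign the class
$$
[Y\times\bA^{n-\dim(Y)}]
$$
in the free abelian group on birational types of $n$-dimensional varieties over $\kappa_b$. Apply Lemma~\ref{lemm:source}(3) to $S$ over $\kappa_b$ and multiply by $\bA^{n+1-\dim(S)}$. This shows that $S^+$ and $S^-$ have the same class, so the right side of \eqref{eqn:diff} maps to zero. Each birational type therefore occurs equally often among the components of $\cX_b$ and of $\cX'_b$, which means that these fibers are birational over $\kappa_b$.

For the assertion about rationality, take $\cX'=\bP^n\times B$.
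\end{proof}

\begin{rema}
The paper \cite{KT} contains more than Theorem~\ref{theo:main}: it constructs specialization homomorphisms of Burnside rings and treats certain singular fibers. We have not reproved these further results.
\end{rema}

\end{document}
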